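\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fN}{\mathfrak{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{lld}{Logarithmic Derivative Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{\bf A short proof of the Cartan--Nochka theorem\\ for derived curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the truncated Second Main Theorem of Huynh and Xie for derived curves and decomposable hyperplanes in {\sl subgeneral position}. An uncrossing argument takes the place of Nochka's weights, and the truncation level is read off from one nonzero term of a constant determinant.
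\end{abstract}

\noindent\textbf{\textit{Keywords:}} Second Main Theorem, derived curves, subgeneral position, Wronskians, uncrossing

\noindent\textbf{\textit{Mathematics Subject Classification 2020:}} 32H30, 32A22

\section{Introduction}

Nevanlinna's Second Main Theorem~\cite{Nevanlinna} bounds the growth of a meromorphic function in terms of how often it takes three or more given values. Cartan~\cite{Cartan} extended it to linearly nondegenerate entire curves $f:\CC\to\PP^n(\CC)$ and hyperplanes in general position. He also predicted that, if one only asks that no $N+1$ of the hyperplanes $H_1,\dots,H_q$ have a common point, then
\[
(q-2N+n-1)\,T_f(r)\leq\sum_{i=1}^q N_f^{[n]}(r,H_i)+S_f(r).
\]
Nochka~\cite{Nochka} confirmed this by attaching suitable weights to the hyperplanes. The construction of the weights was simplified by Ru--Wong~\cite{RuWong} and by Vojta~\cite{Vojta07}. Recently Ru and Wang~\cite[Section~4]{RuWang} gave a proof in which Nochka's weights are replaced by the coefficients of an auxiliary divisor, built from a supermodular function. In~\cite{RuWang2} they obtained the constant $2N-n+1$, without truncation, for divisors on projective varieties.

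The osculating $k$-planes of $f$ form its {\sl derived curve} $F_k$, whose value distribution goes back to H.~and J.~Weyl~\cite{Weyl} and Ahlfors~\cite{Ahlfors}. Fujimoto~\cite{Fujimoto82} found the optimal truncation level $(k+1)(n-k)$ for targets in general position, and Chen~\cite{Chen} treated degenerate curves without truncation. Huynh and Xie~\cite{HX} united these two results as follows. Throughout, $\fn:=\binom{n+1}{k+1}$.

\begin{thm}[Huynh--Xie]\label{degenerate}
Suppose that the image of an entire curve $f:\CC\to\PP^N(\CC)$ spans the subspace $\PP^n(\CC)$, and let $0\leq k\leq n$. If $A_1,\dots,A_q\subset\PP\big(\Lambda^{k+1}(\CC^{N+1})\big)$ are decomposable hyperplanes in general position, none containing $\PP\big(\Lambda^{k+1}(\CC^{n+1})\big)$, then
\[
\Big(q-2\tbinom{N+1}{k+1}+\fn\Big)\,T_{F_k}(r)\leq\sum_{i=1}^q N_{F_k}^{[(k+1)(n-k)]}(r,A_i)+S_{F_k}(r).
\]
\end{thm}

This is a special case of their main result (see Remark~\ref{restriction}).

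\begin{mainthm}[Huynh--Xie]
Let $0\leq k\leq n$ and $\fN\geq\fn$. Suppose that no $\fN$ of the decomposable hyperplanes $A_1,\dots,A_q\subset\PP\big(\Lambda^{k+1}(\CC^{n+1})\big)$ have a common point. Then, for every linearly nondegenerate entire curve $f:\CC\to\PP^n(\CC)$,
\begin{equation}\label{smt}
(q-2\fN+\fn)\,T_{F_k}(r)\leq\sum_{i=1}^q N_{F_k}^{[(k+1)(n-k)]}(r,A_i)+S_{F_k}(r).
\end{equation}
\end{mainthm}

The condition $\fN\geq\fn$ belongs to the definition of subgeneral position in~\cite{HX}, and it is automatic when $q\geq\fN$. One cannot get~\eqref{smt} by applying Nochka's theorem to $F_k$: this curve may be linearly degenerate, and even when it is not, the truncation level would be $\fn-1$.

Our purpose is to give a simpler proof of the Main Theorem, whose only analytic inputs are Jensen's formula and the Logarithmic Derivative Lemma. We keep the auxiliary function of~\cite{Fujimoto82,HX}, a power of Cartan's Wronskian, and change the three steps that surround it.

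\begin{itemize}
\item {\sl No weights are constructed} (Subsection~\ref{ss:uncross}). We record how much mass the curve puts on each set of hyperplanes. One extremal choice shows that these masses can be rearranged to have total at most $2\,T_{F_k}+S_{F_k}$, which gives the factor $2$ in~\eqref{smt}. This replaces the existence theorem for Nochka's weights and the product inequality quoted in~\cite{HX}, or alternatively Lemmas~4.3 and~4.4 of~\cite{RuWang}. It is applied once, to proximity and multiplicities together.

\item {\sl The truncation uses only ordinary Wronskians} (Subsection~\ref{ss:order}). In~\cite{HX}, columns of the compound Wronskian matrix are exchanged, and the vanishing order of every entry is estimated. We only match the hyperplanes of a basis with Pl\"ucker coordinates.

\item {\sl Fujimoto's isobaric expansion} \cite[Lem.~4.2]{Fujimoto82}, which is quoted and used twice in~\cite{HX}, {\sl is not needed} (Subsection~\ref{ss:log}). The one consequence of it that we use follows from the classical factorization of a linear differential operator.
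\end{itemize}

Several ingredients are borrowed. Uncrossing is a standard method in combinatorial optimization, see Edmonds--Giles~\cite{EG}. Level sets, the splitting of their cardinality into rank and excess, and the greedy choice of a basis are used for Nochka's theorem in~\cite{RuWang}; Remark~\ref{duality} makes the comparison precise. Taking a maximum over bases comes from the general form of Cartan's theorem~\cite{Vojta97,Ru97}, and treating the points of a closed disk on an equal footing comes from Vojta's dictionary~\cite{Vojta87}. The statements of Propositions~\ref{order} and~\ref{log} are essentially Fujimoto's, and both occur in~\cite{HX}.

Section~\ref{s:prelim} fixes notation, Section~\ref{s:proof} contains the proof, and Section~\ref{s:appl} recalls two consequences.

\section{Preliminaries}\label{s:prelim}

\subsection{Nevanlinna theory}

For an entire function $\varphi\not\equiv0$, a level $d\in\mathbb{N}\cup\{\infty\}$ and $r>1$, put
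\[
N^{[d]}\big(r,(\varphi)_0\big):=\sum_{|a|<r}\min\{d,\ord_a\varphi\}\,\log\frac{r}{\max\{1,|a|\}}.
\]
The superscript is omitted when $d=\infty$. Jensen's formula reads
\[
\int_0^{2\pi}\log|\varphi(re^{i\theta})|\,\frac{\mathrm{d}\theta}{2\pi}=N\big(r,(\varphi)_0\big)+O(1).
\]
For a meromorphic function $u$, we write $m(r,u)$ for the mean of $\log^+|u|$ on $|z|=r$ and $T(r,u)$ for the Nevanlinna characteristic. We use their elementary properties freely, together with the following result (see~\cite[Chap.~1]{NW}).

\begin{lld}
Let $u\not\equiv0$ be meromorphic on $\CC$ and let $\epsilon>0$. Then
$m(r,u'/u)\leq O\big(\log^+T(r,u)\big)+\epsilon\log r$
for $r$ outside a set of finite measure. If $u$ is rational, then $m(r,u'/u)=O(1)$.
\end{lld}

The order function $T_F(r)$ of an entire curve $F$ is the mean of $\log\|\overline F\|$ on $|z|=r$, where $\overline F$ is a reduced representation and $\|\cdot\|$ is the maximum norm. As in~\cite{HX}, $S_F(r)$ stands for any quantity which, for each $\epsilon>0$, is at most $O(\log^+T_F(r))+\epsilon\log r$ outside a set of finite measure, and which is $O(1)$ if $F$ is rational.

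\subsection{Wronskians}

Write $W(u_0,\dots,u_p):=\det\big(u_s^{(j)}\big)_{0\leq j,s\leq p}$. Multiplying all the $u_s$ by a function $v$ multiplies $W$ by $v^{p+1}$. If the $u_s$ have {\sl distinct} orders $\beta_s$ at a point $a$, then
\begin{equation}\label{vandermonde}
\ord_aW(u_0,\dots,u_p)=\sum_{s=0}^p(\beta_s-s).
\end{equation}
Indeed, $(z-a)^ju_s^{(j)}/u_s$ takes the value $\beta_s(\beta_s-1)\cdots(\beta_s-j+1)$ at $a$, and the determinant of these numbers is the Vandermonde determinant of the $\beta_s$. By Gaussian elimination, every finite-dimensional space of entire functions has a basis with distinct orders at $a$. In particular, linearly independent entire functions have a nonzero Wronskian.

We also need the Sylvester--Franke identity for a square matrix $M$ of size $n+1$,
\begin{equation}\label{sylvester}
\det\big(\Lambda^{k+1}M\big)=(\det M)^{\binom nk},
\end{equation}
which one checks by putting $M$ in triangular form.

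\subsection{Derived curves}

Let $\widetilde f=(f_0,\dots,f_n)$ be a reduced representation of a linearly nondegenerate curve $f$. Composition with $\widetilde f$ identifies the linear forms on $\CC^{n+1}$ with the space $V$ spanned by $f_0,\dots,f_n$. Let $\mathcal S$ be the set of $(k+1)$-element subsets of $\{0,\dots,n\}$, and let $I_0:=\{0,\dots,k\}$. The products $f_J:=\bigwedge_{j\in J}f_j$, for $J\in\mathcal S$, form a basis of $\Lambda^{k+1}V$. Each $I\in\mathcal S$ defines a $\CC$-linear map on $\Lambda^{k+1}V$ by
\[
W_I(h_0\wedge\dots\wedge h_k):=\det\big(h_s^{(j)}\big)_{j\in I,\ 0\leq s\leq k}.
\]
We write $W$ for $W_{I_0}$, the ordinary Wronskian.

The Pl\"ucker coordinates of $\widetilde F_k:=\widetilde f\wedge\widetilde f'\wedge\dots\wedge\widetilde f^{(k)}$ are the $W(f_J)$. Choose an entire function $g$ with $\ord_ag=\min_J\ord_aW(f_J)$ for all $a$. Then $\overline F_k:=\widetilde F_k/g$ is a reduced representation of the {\sl derived curve} $F_k$. We scale $g$ so that $\|\overline F_k(0)\|=1$, whence $T_{F_k}\geq0$.

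A {\sl decomposable hyperplane} $A$ is one defined by a nonzero linear form $A^*=h_0\wedge\dots\wedge h_k\in\Lambda^{k+1}V$. One has $A^*(\overline F_k)=W(A^*)/g\not\equiv0$, and $N^{[d]}_{F_k}(r,A)$ is the truncated counting function of the zeros of this entire function.

Let $K$ be the field of meromorphic functions $u$ such that $T(r,u)=O\big(T_{F_k}(r)+1\big)$ outside a set of finite measure. It contains the quotients $W(f_J)/W(f_{I_0})$, and it consists of rational functions when $F_k$ is rational. By the Logarithmic Derivative Lemma, $K$ is closed under differentiation and
\begin{equation}\label{lldK}
m(r,u'/u)=S_{F_k}(r)\qquad(u\in K\setminus\{0\}).
\end{equation}
The next lemma is the classical comparison between the growth of $f$ and that of $F_k$ (see~\cite{Fujimoto93}). It serves only to express the error term through $F_k$.

\begin{lem}\label{growth}
If $k<n$, then $f_j/f_0\in K$ for all $j$.
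\end{lem}

\begin{proof}
Let $E_p$ be the span of $\widetilde f,\dots,\widetilde f^{(p)}$ over the field of all meromorphic functions. The space $E_k=\{v:v\wedge\widetilde F_k=0\}$ is cut out by linear forms with coefficients in $K$. Suppose that $E_p$ is cut out by such forms $\ell$, where $1\leq p\leq k$. For $v=\sum_{s\leq p}c_s\widetilde f^{(s)}$, differentiating $\ell(v)=0$ gives $\ell'(v)=-c_p\,\ell(\widetilde f^{(p+1)})$. Since $\widetilde f^{(p+1)}\notin E_p$, the forms $\ell$ and $\ell'$ together cut out $E_{p-1}$. By descending induction, the line $E_0$ is defined over $K$.
\end{proof}

\subsection{Subgeneral position}

Let $A_1,\dots,A_q$ be as in the Main Theorem, with $q\geq\fN$, and put $Q:=\{1,\dots,q\}$. For $R\subset Q$, let $\rank(R)$ be the dimension of the span of $\{A_i^*\}_{i\in R}$. The dimension formula gives
\begin{equation}\label{submodular}
\rank(E\cup R)+\rank(E\cap R)\leq\rank(E)+\rank(R).
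\end{equation}
We call $B\subset Q$ a {\sl basis} if $|B|=\rank(B)=\fn$, and we denote by $\mathcal R$ the family of nonempty subsets of $Q$ of rank less than $\fn$. Any $R\in\mathcal R$ can be enlarged by $\fn-1-\rank(R)$ indices to a set of rank $\fn-1$, and such a set has at most $\fN-1$ elements. Hence
\begin{equation}\label{excess}
|R|\leq\rank(R)+\fN-\fn\qquad(R\in\mathcal R).
\end{equation}

\begin{rem}\label{restriction}
In Theorem~\ref{degenerate}, the forms $A_i^*$ restrict to nonzero decomposable forms on $\Lambda^{k+1}(\CC^{n+1})$, and no $\binom{N+1}{k+1}$ of the resulting hyperplanes meet. So that theorem follows from the Main Theorem with $\fN=\binom{N+1}{k+1}$.
\end{rem}

\section{Proof of the Main Theorem}\label{s:proof}

\subsection{Notation and conventions}

The inequality~\eqref{smt} is trivial if $q\leq2\fN-\fn$, and also if $k=n$, since $F_n$ is constant. We therefore assume that $q>2\fN-\fn\geq\fN$ and $k<n$. Put
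\[
d:=(k+1)(n-k),\qquad
\varphi_i:=A_i^*(\overline F_k)=\frac{W(A_i^*)}{g},\qquad
D:=\frac{W(f_0,\dots,f_n)^{\binom nk}}{g^{\fn}}.
\]

\subsection{An uncrossing argument}\label{ss:uncross}

\begin{pro}\label{uncross}
Let $t\geq0$, and let $(x_R)_{R\in\mathcal R}$ be nonnegative numbers such that
\begin{equation}\label{constraints}
\sum_{R\ni i}x_R\leq t\quad(i\in Q),\qquad\qquad\sum_Rx_R\rank(R)\leq\fn\,t.
\end{equation}
Then $\sum_Rx_R\,|R|\leq(2\fN-\fn)\,t$.
\end{pro}

\begin{proof}
The nonnegative families that satisfy~\eqref{constraints} and have the given value of $\sum x_R|R|$ form a compact set. We may assume that $(x_R)$ maximizes $\sum x_R|R|^2$ on this set, and that it is not zero. Call $R$ {\sl charged} if $x_R>0$. Let $\rho$ be the least rank of a charged set, and let $E$ be a charged set of rank $\rho$ with the fewest elements.

We claim that every charged set $R\not\supset E$ has rank at least $\fn-\rho$. Otherwise $E\cup R\in\mathcal R$ by~\eqref{submodular}. Subtract $\eta:=\min\{x_E,x_R\}$ from $x_E$ and $x_R$, and add it to $x_{E\cup R}$ and, if $E\cap R\neq\emptyset$, to $x_{E\cap R}$. The first $q$ sums in~\eqref{constraints} do not change, so neither does their total $\sum x_R|R|$. The last sum does not increase, by~\eqref{submodular}. But the maximized quantity increases by $2\eta\,|E\setminus R|\,|R\setminus E|$, which is positive because the choice of $E$ excludes $R\subsetneq E$. This proves the claim.

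Put $\sigma:=\max\{\rho,\fn-\rho\}$. The charged sets not containing $E$ have rank at least $\sigma$. Those containing $E$ have rank at least $\rho$, and their total mass is at most $t$ because they share an element. Therefore
\[
\sigma\sum_Rx_R\leq\sum_Rx_R\rank(R)+(\sigma-\rho)\,t\leq(\fn-\rho+\sigma)\,t\leq2\sigma t.
\]
Thus $\sum x_R\leq2t$, and~\eqref{excess} gives $\sum x_R|R|\leq\fn\,t+2(\fN-\fn)\,t$.
\end{proof}

\begin{rem}\label{duality}
Ru and Wang~\cite[Lem.~4.4]{RuWang} construct numbers $b,w_i\geq0$ such that $\sum_iw_i+\fn b=2(\fN-\fn)$ and $|R|\leq\sum_{i\in R}w_i+(1+b)\rank(R)$ for all $R\in\mathcal R$. Multiplying by $x_R$ and summing yields Proposition~\ref{uncross}, which is in essence the linear programming dual of their lemma. The distinction between spanning and nonspanning unions also appears there and in~\cite{Vojta07}. What we gain from the dual form is that no coefficients have to be found.
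\end{rem}

\subsection{A vanishing order estimate}\label{ss:order}

\begin{pro}\label{order}
For every basis $B$ and every $a\in\CC$,
\[
\sum_{i\in B}(\ord_a\varphi_i-d)^+\leq\ord_aD.
\]
In particular, $D$ is entire.
\end{pro}

\begin{proof}
The orders of $g$, $\varphi_i$ and $D$ do not depend on the basis $f_0,\dots,f_n$ of $V$. So we may assume that $\alpha_j:=\ord_af_j$ is strictly increasing in $j$. Put $\gamma_J:=\sum_{j\in J}(\alpha_j-j)$. As $\alpha_j-j$ is nondecreasing, $\gamma_J\geq\gamma_{I_0}$ for all $J\in\mathcal S$. For $J=\{j_0<\dots<j_k\}$, formula~\eqref{vandermonde} gives $\ord_aW(f_J)=\gamma_J+\sum_s(j_s-s)$, and $0\leq j_s-s\leq n-k$. Hence
\[
\ord_aW(f_J)\leq\gamma_J+d,\qquad
\ord_ag=\gamma_{I_0},\qquad
\ord_aD=\sum_{J\in\mathcal S}(\gamma_J-\gamma_{I_0}).
\]
The last equality uses~\eqref{vandermonde} for $f_0,\dots,f_n$ and the fact that each $j$ lies in $\binom nk$ of the sets $J$.

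Expand $A_i^*=\sum_Jc_{iJ}f_J$. The constant matrix $(c_{iJ})_{i\in B,\,J\in\mathcal S}$ is invertible. A nonzero term of its determinant gives a bijection $i\mapsto J(i)$ from $B$ to $\mathcal S$ with $c_{iJ(i)}\neq0$.

Fix $i\in B$, and write $A_i^*=h_0\wedge\dots\wedge h_k$ with factors of distinct orders at $a$. Each $h_s$ is a combination of those $f_j$ for which $\alpha_j\geq\ord_ah_s$. Since $f_{J(i)}$ occurs in the product, $\sum_s\ord_ah_s\leq\sum_{j\in J(i)}\alpha_j$. By~\eqref{vandermonde},
\[
\ord_aW(A_i^*)\leq\ord_aW(f_{J(i)})\leq\gamma_{J(i)}+d.
\]
Consequently $(\ord_a\varphi_i-d)^+\leq\gamma_{J(i)}-\gamma_{I_0}$. Summing over $i\in B$ finishes the proof.
\end{proof}

\subsection{An application of the Logarithmic Derivative Lemma}\label{ss:log}

\begin{pro}\label{log}
For every basis $B$, the function $\Phi_B:=D/\prod_{i\in B}\varphi_i$ satisfies $m(r,\Phi_B)=S_{F_k}(r)$.
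\end{pro}

\begin{proof}
Let $\mathcal L$ be the ring of all $u\in K$ with $m(r,u)=S_{F_k}(r)$. By~\eqref{lldK} it contains $u'/u$ for every nonzero $u\in K$. It is closed under differentiation, because $u'=u\cdot(u'/u)$.

Since $(n+1)\binom nk=(k+1)\fn$, the function $\Phi_B=W(f_0,\dots,f_n)^{\binom nk}/\prod_{i\in B}W(A_i^*)$ does not change when all elements of $V$ are divided by $f_0$. After this division, $V\subset K$ by Lemma~\ref{growth}. Applying~\eqref{sylvester} to the Wronskian matrix, and passing from the basis $\{f_J\}$ to the basis $\{A_i^*\}_{i\in B}$, we get
\[
\Phi_B=c\,\det\bigg(\frac{W_I(A_i^*)}{W(A_i^*)}\bigg)_{I\in\mathcal S,\ i\in B}
\]
for a constant $c$. It suffices to show that each entry lies in $\mathcal L$.

Let $A_i^*=h_0\wedge\dots\wedge h_k$. Following the factorization of Frobenius and P\'olya~\cite{Polya}, define differential operators by
\[
L_0:=1,\qquad u_s:=L_sh_s,\qquad L_{s+1}:=\Big(\frac{\mathrm d}{\mathrm dz}-\frac{u_s'}{u_s}\Big)\circ L_s\qquad(0\leq s\leq k).
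\]
By induction, $L_s$ is monic of order $s$, has coefficients in $\mathcal L$, and annihilates $h_0,\dots,h_{s-1}$. Here $u_s\in K$ is nonzero, since an equation of order $s$ cannot have $s+1$ independent solutions. Put $\mathbf h:=(h_0,\dots,h_k)$. The equation $L_{k+1}\mathbf h=0$ and its derivatives express every row $\mathbf h^{(j)}$ as an $\mathcal L$-linear combination of $\mathbf h,\dots,\mathbf h^{(k)}$. Taking determinants gives $W_I(A_i^*)\in\mathcal L\cdot W(A_i^*)$.
\end{proof}

\subsection{End of the proof of the Main Theorem}

For each basis $B$, the function $Z\mapsto\max_{i\in B}|A_i^*(Z)|$ is a norm. After multiplying all the $A_i^*$ by a large constant, we thus have
\begin{equation}\label{normalization}
\max_{i\in B}|\varphi_i|\geq\|\overline F_k\|>0\quad\text{on $\CC$, for every basis $B$.}
\end{equation}

Fix $r>1$; the terms $O(1)$ below do not depend on $r$. Let $\mu$ be the measure on the disk $|z|\leq r$ that consists of $\mathrm d\theta/2\pi$ on the boundary circle and of a mass $\log\big(r/\max\{1,|a|\}\big)$ at each interior zero $a$ of $D\varphi_1\cdots\varphi_q$. Define
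\[
\lambda_i(z):=
\begin{cases}
\log^+\big(\|\overline F_k(z)\|/|\varphi_i(z)|\big)&\text{if }|z|=r,\\[2pt]
(\ord_z\varphi_i-d)^+&\text{if }|z|<r.
\end{cases}
\]
As $|\varphi_i|/\|\overline F_k\|$ is bounded, replacing $\log^+$ by $\log$ changes $\lambda_i$ by $O(1)$. By Jensen's formula, the circle contributes $T_{F_k}(r)-N_{F_k}(r,A_i)+O(1)$ to the integral of $\lambda_i$. The interior contributes $N_{F_k}(r,A_i)-N^{[d]}_{F_k}(r,A_i)$. Thus
\begin{equation}\label{first}
\int\lambda_i\,\mathrm d\mu=T_{F_k}(r)-N^{[d]}_{F_k}(r,A_i)+O(1).
\end{equation}
For a basis $B$, the sum $\sum_{i\in B}\lambda_i$ equals $\fn\log\|\overline F_k\|+\log|\Phi_B|-\log|D|+O(1)$ almost everywhere on the circle. In the interior it is at most $\ord_zD$, by Proposition~\ref{order}. The two contributions of $D$ cancel by Jensen's formula, so
\begin{equation}\label{second}
\int\max_B\sum_{i\in B}\lambda_i\,\mathrm d\mu\leq\fn\,T_{F_k}(r)+\sum_Bm(r,\Phi_B)+O(1).
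\end{equation}

Now consider the level sets $R(z,s):=\{i\in Q:\lambda_i(z)>s\}$ for $s>0$. By~\eqref{normalization} they contain no basis, so each one is empty or belongs to $\mathcal R$. For $R\in\mathcal R$, let $x_R$ be the measure of $\{(z,s):R(z,s)=R\}$ with respect to $\mu\otimes\mathrm ds$. By Fubini's theorem,
\[
\sum_{R\ni i}x_R=\int\lambda_i\,\mathrm d\mu\qquad(i\in Q).
\]
Given $z$, run through $Q$ in order of decreasing $\lambda_i(z)$, and keep an index whenever it raises the rank. This produces a basis $B(z)$ with $|B(z)\cap R(z,s)|=\rank R(z,s)$ for all $s$. Hence $\int_0^\infty\rank R(z,s)\,\mathrm ds=\sum_{i\in B(z)}\lambda_i(z)$, and
\[
\sum_Rx_R\rank(R)\leq\int\max_B\sum_{i\in B}\lambda_i\,\mathrm d\mu.
\]
In view of~\eqref{first} and~\eqref{second}, the conditions~\eqref{constraints} hold with
\[
t:=T_{F_k}(r)+\sum_Bm(r,\Phi_B)+C,
\]
where $C$ is a large constant independent of $r$. Summing~\eqref{first} over $i$ and applying Proposition~\ref{uncross}, we obtain
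\[
q\,T_{F_k}(r)-\sum_{i=1}^qN^{[d]}_{F_k}(r,A_i)=\sum_Rx_R\,|R|+O(1)\leq(2\fN-\fn)\,t+O(1).
\]
By Proposition~\ref{log}, $t=T_{F_k}(r)+S_{F_k}(r)$. This is~\eqref{smt}.\qed

\section{Some applications}\label{s:appl}

The defect relation and the ramification theorem of~\cite{HX} follow in the usual way. Keep $d=(k+1)(n-k)$, and put
\[
\delta^{[d]}_{F_k}(A):=\liminf_{r\to\infty}\Big(1-N^{[d]}_{F_k}(r,A)\big/T_{F_k}(r)\Big).
\]

\begin{cor}
Under the hypotheses of the Main Theorem, with $k<n$,
\[
\sum_{i=1}^q\delta^{[d]}_{F_k}(A_i)\leq2\fN-\fn.
\]
If, for each $i$, all zeros of $A_i^*(\overline F_k)$ have multiplicity at least $m_i\in\{1,2,\dots,\infty\}$, then
\[
\sum_{i=1}^q\Big(1-\frac d{m_i}\Big)\leq2\fN-\fn.
\]
\end{cor}

\begin{proof}
For the first inequality, divide~\eqref{smt} by $T_{F_k}(r)$ and let $r\to\infty$ outside the exceptional set. For the second, note that
\[
N^{[d]}_{F_k}(r,A_i)\leq\frac d{m_i}\,N_{F_k}(r,A_i)\leq\frac d{m_i}\,T_{F_k}(r)+O(1),
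\]
so that $\delta^{[d]}_{F_k}(A_i)\geq1-d/m_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahlfors} L.~V. Ahlfors, \emph{The theory of meromorphic curves}, Acta Soc. Sci. Fennicae, Nova Ser.~A \textbf{3} (1941), no.~4.

\bibitem{Cartan} H.~Cartan, \emph{Sur les z\'eros des combinaisons lin\'eaires de $p$ fonctions holomorphes donn\'ees}, Mathematica (Cluj) \textbf{7} (1933), 5--31.

\bibitem{Chen} W.~Chen, \emph{Defect relations for degenerate meromorphic maps}, Trans. Amer. Math. Soc. \textbf{319} (1990), 499--515.

\bibitem{EG} J.~Edmonds and R.~Giles, \emph{A min-max relation for submodular functions on graphs}, Ann. Discrete Math. \textbf{1} (1977), 185--204.

\bibitem{Fujimoto82} H.~Fujimoto, \emph{The defect relations for the derived curves of a holomorphic curve in $P^n(\mathbf C)$}, T\^ohoku Math.~J. (2) \textbf{34} (1982), 141--160.

\bibitem{Fujimoto93} H.~Fujimoto, \emph{Value Distribution Theory of the Gauss Map of Minimal Surfaces in $\mathbf R^m$}, Vieweg, 1993.

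\bibitem{HX} D.~T. Huynh and S.-Y. Xie, \emph{On the Weyl--Ahlfors theory of derived curves}, arXiv:2007.02573 (2020).

\bibitem{Nevanlinna} R.~Nevanlinna, \emph{Zur Theorie der meromorphen Funktionen}, Acta Math. \textbf{46} (1925), 1--99.

\bibitem{Nochka} E.~I. Nochka, \emph{On the theory of meromorphic functions}, Soviet Math. Dokl. \textbf{27} (1983), 377--381.

\bibitem{NW} J.~Noguchi and J.~Winkelmann, \emph{Nevanlinna Theory in Several Complex Variables and Diophantine Approximation}, Grundlehren Math. Wiss. 350, Springer, 2014.

\bibitem{Polya} G.~P\'olya, \emph{On the mean-value theorem corresponding to a given linear homogeneous differential equation}, Trans. Amer. Math. Soc. \textbf{24} (1922), 312--324.

\bibitem{Ru97} M.~Ru, \emph{On a general form of the Second Main Theorem}, Trans. Amer. Math. Soc. \textbf{349} (1997), 5093--5105.

\bibitem{RuWang} M.~Ru and Z.~Wang, \emph{A birational approach to the Second Main Theorem}, arXiv:2612.29240 (2026).

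\bibitem{RuWang2} M.~Ru and Z.~Wang, \emph{The Nochka--Cartan theorem for divisors on projective varieties}, arXiv:2612.27923 (2026).

\bibitem{RuWong} M.~Ru and P.-M. Wong, \emph{Integral points of $\mathbf P^n-\{2n+1$ hyperplanes in general position$\}$}, Invent. Math. \textbf{106} (1991), 195--216.

\bibitem{Vojta87} P.~Vojta, \emph{Diophantine Approximations and Value Distribution Theory}, Lecture Notes in Math. 1239, Springer, 1987.

\bibitem{Vojta97} P.~Vojta, \emph{On Cartan's theorem and Cartan's conjecture}, Amer. J. Math. \textbf{119} (1997), 1--17.

\bibitem{Vojta07} P.~Vojta, \emph{On the Nochka--Chen--Ru--Wong proof of Cartan's conjecture}, J. Number Theory \textbf{125} (2007), 229--234; arXiv:math/0511459.

\bibitem{Weyl} H.~Weyl and J.~Weyl, \emph{Meromorphic Functions and Analytic Curves}, Ann. of Math. Stud. 12, Princeton University Press, 1943.

\end{thebibliography}

\end{document}
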